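\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\gp}[1]{\langle #1\rangle}
\newcommand{\mo}{^{-1}}
\newcommand{\ol}{\overline}
\newcommand{\stab}{\mathrm{stab}}
\newcommand{\PP}{\mathcal P}

\title{The equation $w(x,y)=u$ over free groups:\\ an absolute bound on the number of families of solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $w(x,y)$ be neither primitive nor a proper power. We prove that the non-commuting solutions of $w(x,y)=u$ in a free group form at most $C$ families, where $C$ depends neither on $w$ nor on $u$. For $w$ outside an explicit exceptional class, and also for $w=[x,y]$, we obtain the optimal bound, which is $2$. We also give an equation $x^2y^3=u$ with at least five families.
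\end{abstract}

\section{Introduction}

The equation $w(x,y)=u$ over a free group was solved by Hmelevski\u\i\ \cite{Hm} and Wicks \cite{Wi}. Touikan \cite{To} described its solutions by means of JSJ decompositions. His main theorem says that, if $w$ is neither primitive nor a proper power, then all non-commuting solutions come from finitely many minimal ones by canonical automorphisms. The bound that his argument gives grows with the length of $u$.

It follows from the work of Sela \cite{Se} that, once solutions are grouped into suitable families, their number has a bound depending only on $w$. This gives no explicit value. Even for $w=[x,y]$ the only estimate we know of is from below: Lyndon and Wicks \cite{LyW} found a commutator with two families. Bestvina and Feighn \cite{BF} denote by $f(g)$ the optimal bound for a product of $g$ commutators, and prove $f(g)\ge2^g$. Uniqueness of solutions was known for specially constructed words, such as the C-test words of Ivanov \cite{Iv}.

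We show that in two variables there is a bound independent of $w$ as well as of $u$ (see Theorem \ref{thm:main}). There is at most one family if $F(x,y)$ has no cyclic splitting relative to $w$. There are at most two unless $w$ arises from $x^iy^j$ or $x^iyx^jy\mo$ by repeatedly applying automorphisms and the substitutions $x\mapsto x^n$ and $y\mapsto yxy\mo$. There are also at most two for the commutator, so that $f(1)=2$. The bound $2$ is attained, and it does not hold for all words (see Theorem \ref{thm:five}). For the remaining exceptional words our constant is not explicit, and we do not determine its best value.

\subsection{Families of solutions}

Throughout, $F$ is a non-abelian free group of finite rank, $E=F(x,y)$, and $1\ne w\in E$ is neither primitive nor a proper power. A \emph{solution} means a rank 2 solution, that is, a monomorphism $\phi:E\to F$ with $\phi(w)=u$. If one exists then $u$ is not a proper power \cite{Ba}, so we assume this. Two solutions have the same image exactly when they differ by an element of $\stab(w)\le Aut(E)$.

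\begin{defn}
Suppose that $w\in\gp{c,dcd\mo}$ for a basis $c,d$ of $E$, and that $z\in F$ commutes with $\phi(c)$. The solution $c\mapsto\phi(c)$, $d\mapsto\phi(d)z$ is a \emph{fractional Dehn twist} of $\phi$. A \emph{family} is a class of the equivalence relation generated by these twists and by precomposition with $\stab(w)$.
\end{defn}

For $w=[x,y]$ this is the relation used in \cite{BF}. As noted there, the twists cannot be omitted: the solutions $(a^m,ba^k)$, $0\le k<m$, of $[x,y]=[a^m,b]$ have distinct images. Here $[a,b]=aba\mo b\mo$.

\subsection{Free groups}

A rank 2 subgroup is \emph{critical} if it contains $u$ as a non-primitive element. We use the following standard facts; see \cite{LS,KM}.

\begin{itemize}
\item[(F1)] (Takahasi) There are finitely many critical subgroups. A rank 2 subgroup lies in finitely many rank 2 subgroups.
\item[(F2)] (Kurosh) A power of a primitive element of a free group is a power of a primitive element of every subgroup that contains it. Hence rank 2 overgroups of critical subgroups are critical.
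\item[(F3)] The intersection of two rank 2 subgroups has rank at most 2 \cite{Ta}.
\item[(F4)] (Nielsen, and \cite{OZ}) Let $c,d$ be a basis of a free group. The elements that complete $c$ to a basis are the $c^id^{\pm1}c^j$. Up to conjugacy and inversion, $[c,d]$ does not depend on the basis, and the primitive elements are $c$ and
\[dc^{m_1}\cdots dc^{m_S},\qquad m_i=\lfloor iR/S\rfloor-\lfloor(i-1)R/S\rfloor,\quad \gcd(R,S)=1.\]
If $S\ge2$, the $m_i$ take exactly two consecutive values.
\item[(F5)] Write $|g|$ for translation length in the Cayley tree. The axes of non-commuting elements $g,h$ overlap in length less than $|g|+|h|$.
\end{itemize}
For $g,h$ in a free group of rank 2, $\iota(g,h)$ is the absolute value of the determinant of their homology classes. We also need two deeper results.

\begin{thm}[\cite{HW,LW1}, as stated in \cite{LW2}]\label{thm:LW}
Let $H\le F$ be finitely generated and $a\in F$. Let $\gp{v_1},\dots,\gp{v_k}$ be maximal cyclic subgroups of $H$, pairwise non-conjugate in $H$, with $v_j$ conjugate in $F$ to $a^{n_j}$, $n_j\ge1$. If $\sum n_j\ge\mathrm{rank}(H)$, then $H=H'*\gp{v_i}$ for some $i$, and the other $v_j$ are conjugate into $H'$.
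\end{thm}

\begin{thm}[\cite{Sk}]\label{thm:Sk}
The theory of a non-abelian free group eliminates $\exists^\infty$ for imaginaries. That is, in a uniformly definable family of equivalence relations, those with finitely many classes have boundedly many classes.
\end{thm}

\subsection{Towers}

\begin{defn}
If $M$ has basis $c,d$, the subgroups $\gp{c^n,d}$, $n\ge2$, and $\gp{c,dcd\mo}$ are \emph{elementary} in $M$, of \emph{root type} and \emph{HNN type} respectively. We call $M$ a \emph{tower} over $H$ if there is a chain $H=M_0<\dots<M_k=M$, $k\ge0$, with each term elementary in the next.
\end{defn}

A maximal cyclic subgroup of $H\le F$, or its generator, is \emph{singular} if it meets $gHg\mo$ nontrivially for some $g\in F\setminus H$. Let $H^+$ be generated by all $g$ with $H\cap gHg\mo\ne1$. The next lemma is close to the description of rank 2 malnormal subgroups in \cite{FMR}.

\begin{lem}\label{lem:sing}
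If $H$ has rank 2, then $H^+$ has a basis $a,b$, with neither element a proper power in $F$, such that
\[H=\gp{a^m,b^n}\quad\text{or}\quad H=\gp{a^m,ba^nb\mo},\qquad m,n\ge1.\]
Up to inversion and conjugacy in $H$, every singular element is one of the two displayed generators.
\end{lem}

\begin{proof}
We may assume there is a singular element $p=a^m$, with $a$ not a proper power. Apply Theorem \ref{thm:LW} to the classes of maximal cyclic subgroups of $H$ that are conjugate in $F$ into $\gp a$. Singularity gives $\sum n_j\ge2$. So either there are two classes and $H=\gp{a^m,ba^nb\mo}$, or there is one and $H=\gp{a^m,b}$ with $m\ge2$. In particular singular elements are primitive.

The group $H_1=\gp{a,b}$ splits over these classes, with vertex groups $H$ and $\gp a$. Let $r$ be a singular element in another class. No nontrivial power of $r$ fixes an edge of the Bass--Serre tree, so $r$ is singular for $H_1$, and hence primitive in $H_1$. In the first case this is impossible, since $r$ has exponent sum zero in $b$. In the second case (F4) lets us assume $r=b$. The first case cannot hold for $r$, as it would exclude $p$. Thus $r=b_1^n$ with $n\ge2$ and $b_1$ not a proper power. A third class would likewise give a primitive element of $\gp{a,b_1}$ inside $\gp{a^m,b_1^n}$, contrary to (F4).

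Finally, up to multiplication by $H$, each generator of $H^+$ conjugates a power of a displayed generator to a power of a displayed generator. This identifies $H^+$.
\end{proof}

So $H^+$ is a tower over $H$. Iterating and using (F1), we see that the malnormal closure $\ol H$ has rank 2 and is a tower over $H$.

\begin{lem}\label{lem:ind}
Let $L\ni u$ be elementary in $M=\gp{c,d}$, and let $A\le M$ be critical. Then $A\cap L$ is $\gp{a^m,b^n}$ or $\gp{a^m,ba^nb\mo}$ for a basis $a,b$ of $A$. Its singular elements, computed in $A$, are conjugate in $M$ to powers of $c$.
\end{lem}

\begin{proof}
The group $M$ is $\gp c*_{\gp{c^n}}L$ or an HNN extension of $L$. In the Bass--Serre tree, $u$ fixes the vertex $v$ with stabilizer $L$, and no nontrivial power of $u$ fixes an edge. So the convex hull of $Av$ is the minimal $A$-invariant subtree. Assume $A\not\le L$. Since $A$ has no free splitting relative to $u$, all edge stabilizers in $A$ are infinite cyclic, and $A_v=A\cap L$ is not cyclic. Since $\chi(A)=-1$, the group $A_v$ has rank 2 and the vertices outside $Av$ have cyclic stabilizers. Consecutive vertices of $Av$ on a path therefore have stabilizers that meet nontrivially. Thus $A=(A\cap L)^+$, computed in $A$, and Lemma \ref{lem:sing} applies. A singular element has a power fixing an edge, which gives the last claim.
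\end{proof}

\begin{defn}
A critical subgroup is \emph{short} if it has a basis $a,b$ in which $u=a^ib^j$ with $i,j\ge2$, or $u=a^iba^jb\mo$ with $ij\ne0$. The same terms apply to $w\in E$. We call $w$ \emph{exceptional} if $E$ is a tower over a short subgroup, and \emph{rigid} if it lies in no elementary subgroup of $E$.
\end{defn}

\begin{lem}\label{lem:short}
A critical subgroup $H$ is short if and only if, in some finite graph without leaves with fundamental group $H$, the immersed loop $u$ crosses an edge at most twice. Critical subgroups of short subgroups are short.
\end{lem}

\begin{proof}
For a short subgroup use a barbell. Conversely, collapsing the other edges gives a basis in which $u$ is $a^ib^j$, $a^iba^jb\mo$ or $a^iba^jb$. The last word equals $a^{i-j}(a^jb)^2$. As $u$ is neither primitive nor a proper power, $H$ is short. For the second claim, lift the loop to the core of a covering space.
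\end{proof}

\section{The system $S=\{w(x,y)u\mo\}$}

Solutions that send some rank 2 subgroup containing $w$ onto the same subgroup of $F$ form at most two families (Proposition \ref{prop:share}). We shall find such a subgroup with one possible image, or boundedly many. Both steps rest on a theorem about intersections.

\subsection{Intersections of subgroups of rank 2}

\begin{thm}\label{thm:int}
Let $H,K\le F$ have rank 2 and put $L=H\cap K$.
\begin{itemize}
\item[(i)] If $L$ has rank 2 and is malnormal in $H$ and in $K$, then $L=H$ or $L=K$.
\item[(ii)] If $H$ and $K$ are critical and malnormal in $F$, and neither is short, then $L\ne\gp u$.
\end{itemize}
\end{thm}

We use the graphs of Dicks \cite{Di}, which also underlie \cite{LM,LW2}. Let $T$ be the universal cover of a trivalent graph $\Theta$ with fundamental group $F$, and let $T_A$ be the minimal subtree of a subgroup $A$. The \emph{coset graph} has vertex set $F/H\sqcup F/K$, so two \emph{types} of vertices, and edge set $F/L$. It is simple and bipartite. For a vertex or edge $s$ of $T$, let $X_s$ be its finite subgraph formed by the cosets $gA$ with $s\subset gT_A$, where $A=H,K,L$. For an edge $e$, the degree of $gH$ in $X_e$ is the number of times $L\backslash T_L$ covers the corresponding edge of $H\backslash T_H$, and similarly for $K$.

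Fix a vertex $v$ with edges $e_1,e_2,e_3$. Write $X_i=X_{e_i}$, $A_i=X_j\cap X_k$ for $\{i,j,k\}=\{1,2,3\}$, and $Y=X_1\cap X_2\cap X_3$. Then $X_i=A_j\cup A_k$ and $A_j\cap A_k=Y$. The cells of $Y$ record branch points. So, as $v$ runs over the vertices of $\Theta$, the graphs $Y$ have in total four vertices, and two edges if $L$ has rank 2 or none if $L$ is cyclic.

Let $Z(\cdot)$ be the cycle space mod 2 and $b(\cdot)$ its dimension. Put $d_v=2b(X_v)-\sum b(X_i)$. The components of the $X_v$ and $X_e$, modulo $F$, are the vertices and edges of a connected graph $\Gamma$. The map $H\backslash T_H\to\Theta$ factors through $\Gamma$, so $\chi(\Gamma)\le-1$. Counting cells gives
\begin{equation}\label{eq:d}
\sum_{v\in\Theta}d_v=2\bigl(\chi(\Gamma)-\chi(H)-\chi(K)+\chi(L)\bigr)\le2+2\chi(L).
\end{equation}
As $Y$ is a forest, the sum of the $Z(A_i)$ is direct. Let $\rho$ be the dimension of $Z(X_v)/\bigoplus Z(A_i)$. The images of the $Z(X_i)$ in this quotient have dimensions $r_i=b(X_i)-b(A_j)-b(A_k)$, and any two meet trivially. Hence
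\begin{equation}\label{eq:r}
r_i+r_j\le\rho,\qquad d_v=2\rho-r_1-r_2-r_3\ge\rho/2.
\end{equation}

\begin{proof}[Proof of (i)]
Suppose $L\ne H,K$. The graph $L\backslash T_L$ maps onto $H\backslash T_H$. If it covered an edge just once, $L$ would be $\gp{a^m,b^n}$ or $\gp{a^m,ba^nb\mo}$ for a basis of $H$, and would not be malnormal. The same holds for $K$. So all degrees in the $X_e$ are at least 2, and cycles exist. Let $\gamma\ge4$ be the least length of a cycle in any $X_e$.

By (\ref{eq:d}) and (\ref{eq:r}), $\rho=0$ at every vertex. A cycle $z\subset X_1$ of length $\gamma$ is therefore $z_2+z_3$ with $z_i\in Z(A_i)$. If both terms are nonzero, they share at most two edges, so $\gamma\ge2\gamma-4$. Then $z_2,z_3$ are distinct 4-cycles sharing the two edges of $Y$, which must form a path $k_1hk_2$. This happens for at most one vertex of $\Theta$, and by symmetry we may assume $h\in F/H$. Then $z=k_1h'k_2h''$, $z_2=k_1h'k_2h$ and $z_3=k_1h''k_2h$.

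In every case, two edges that meet in a vertex of $F/H$ and lie on a $\gamma$-cycle of $X_1$ also lie on a $\gamma$-cycle of $X_2$ or $X_3$. Continuing from vertex to vertex, we find a ray in $gT_L\cap g'T_L$ with $g\mo g'\in H\setminus L$. This contradicts the malnormality of $L$ in $H$.
\end{proof}

With (F3), we obtain the following.

\begin{cor}\label{cor:nest}
Two malnormal subgroups of rank 2 with non-cyclic intersection are nested.
\end{cor}

\subsubsection{Necklaces and thetas}

For (ii), assume that $H,K$ are malnormal and $L=\gp u$. A \emph{block} is a maximal 2-connected subgraph containing a cycle, and a \emph{piece} is a block or a bridge. We write $|\beta|$ for the number of edges of a graph, and $AB$ for an edge-disjoint union.

A \emph{necklace} on a 2-connected graph $\beta$ is a decomposition into a cyclic chain of at least two \emph{beads}, each 2-connected or a single edge. Consecutive beads are joined at a vertex (at two vertices if there are only two beads), and there are no other intersections. We use two observations about a decomposition $\beta=AB$ into nonempty parts.

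\begin{itemize}
\item[(N1)] We have $b(\beta)\ge b(A)+b(B)+1$. If equality holds, for instance if $A$ and $B$ share just two vertices, then the pieces of $A$ and $B$ form a necklace.
\item[(N2)] Suppose $A\cap B=\{s,t\}$ and a necklace on $\beta$ is given. Then $A$ and $B$ are unions of beads, or one of them lies in a bead, or we are in the \emph{crossed} case: there are two beads, they meet in $s,t$, and each shares edges with both $A$ and $B$.
\end{itemize}
For (N1), the incidence graph of the pieces and their shared vertices has Betti number $b(\beta)-b(A)-b(B)$ and no leaves. For (N2), a bead with edges in both parts contains $s$ and $t$. If the rest of the necklace also has edges in both parts, then so does an adjacent bead, which contains $s,t$ too.

\begin{defn}
A \emph{system} is a graph with a free cocompact $F$-action, whose edges are labelled equivariantly by finite 2-connected subgraphs of the coset graph, subject to three conditions.
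\begin{itemize}
\item[(a)] The labels at each vertex are two equal graphs (a \emph{plain} vertex); or a graph $\beta$ and the 2-connected beads of a necklace on it (a \emph{necklace} vertex); or $AB,AC,BC$, where $A,B,C$ meet pairwise in the same two vertices (a \emph{theta} vertex).
\item[(b)] There are at most two orbits of vertices that are not plain.
\item[(c)] For any two vertices of the coset graph of the same type, the edges whose labels contain both form a finite forest.
\end{itemize}
\end{defn}

By (c) we may suppress the plain vertices. Modulo $F$, the edges then \emph{pair} the labels at the remaining vertices, and paired labels are translates. All modifications below are made equivariantly.

Suppose a 2-connected graph is $DA'B'A''B''$, where only $D$ may be empty, $A'$ and $B'$ each meet the rest in the same two vertices, and likewise $A''$ and $B''$. A vertex with labels
\[A'B',\quad A''B'',\quad DA'A'',\quad DB'B''\]
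is a \emph{double theta}. It can be replaced by two theta vertices, $(A',B',DB'')$ and $(A'',B'',DA')$, joined by an edge labelled $DA'B''$. This preserves (c).

\begin{lem}\label{lem:system}
There is a system in which every block of every $X_e$ is a label.
\end{lem}

\begin{proof}
Take a vertex $(v,\beta)$ for each block $\beta$ of $X_v$ and an edge for each block of $X_e$, with incidence given by inclusion. Condition (c) holds because two vertices lie in at most one block, and distinct translates of $T_H$, or of $T_K$, have finite intersection.

The number $d_v$ is the sum of the corresponding numbers $d$ for the blocks of $X_v$, and (\ref{eq:r}) holds for each block. Fix a block $\beta$, and intersect the $A_i$ and $X_i$ with it. If $d=0$, then $\beta$ lies in one $A_i$ and the vertex is plain. Otherwise $d\le2$ by (\ref{eq:d}). It suffices to replace the vertex by at most $d$ necklace or theta vertices, together with plain ones. Up to order, $(\rho;r_1,r_2,r_3)$ is one of the seven vectors below. Note that $\rho-r_1=b(\beta)-b(A_1)-b(X_1)$. If $d=2$, all other orbits are plain, so the labels at our vertex are paired with each other.

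\emph{Cases $(1;0,0,0)$, $(1;1,0,0)$, $(2;1,1,0)$.} If $r_i=1$, exactly one block of $X_i$ has edges in both $A_j$ and $A_k$. By (N1) it is a necklace of their pieces, and we give it a necklace vertex. Every block of $A_i$ now occurs, as a label or a bead, once in $X_j$ and once in $X_k$. Join the two occurrences. Only blocks of $A_3$ can join two necklace vertices, so (c) persists.

\emph{Case $(2;2,0,0)$.} By (N1), $A_1$ has no edges. Then $X_1=\beta$ is larger than all the other labels and cannot be paired. So this case does not occur.

\emph{Cases $(2;1,1,1)$, $(3;2,1,1)$.} By (N1), $\beta$ is a necklace of pieces of $A_1$ and $X_1$. As $r_2=r_3=1$, both $A_1A_2$ and $A_1A_3$ contain cycles going round the necklace. So the two junctions of each bead from $X_1$ are joined inside that bead both in $A_2$ and in $A_3$. Each such bead contributes at least 1 to $r_1$. If it contributes exactly 1, then by (N1) its two parts meet only in the junctions. We obtain a theta or a double theta, unless $r_1=2$ and $X_1$ is a single bead.

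In that event, for $i=2,3$ let $\delta_i$ be the block of $X_i$ containing $A_1$. All the other blocks of $X_2$ and $X_3$ are proper subgraphs of $X_1$. So $X_1$ is paired with $\delta_2$, say, and $\delta_3$ with one of those other blocks. That block has no edge in $\delta_2$, so its size is at most $|X_1|-|\delta_2\cap X_1|=|A_1|<|\delta_3|$. This is a contradiction.

\emph{Case $(4;2,2,2)$.} Let $U_i\le(\Z/2)^Y$ be spanned by the sums of two vertices connected in $A_i$. Then $r_i=\dim(U_j\cap U_k)$, and the $U_i$ lie in a space of dimension at most 3. So we may assume that $U_2=U_3\le U_1$ and $\dim U_2=2$. Each nontrivial component of an $A_i$ contains at least two vertices of $Y$. If $A_2$ and $A_3$ have two such components each, we have a double theta.

Otherwise the three $A_i$ are connected and meet pairwise in the same three vertices. Three labels cannot be paired, so some $X_i$, say $X_1$, has a cut vertex. As $\beta$ is 2-connected, this is one of the three vertices and it separates the other two. Cutting $A_2$ and $A_3$ there gives a double theta.
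\end{proof}

\begin{lem}\label{lem:good}
Every label of a system has at least four vertices of degree 2.
\end{lem}

\begin{proof}
Call such a graph \emph{good}. A necklace whose 2-connected beads are good is itself good, unless it consists of one such bead and a path of length at most 2.

\emph{Step 1: there are only theta vertices.} If two vertices are joined by three internally disjoint paths in $AB$, the same is true in $AC$ or $BC$, after rerouting at most one path through $C$. By (c), two such vertices have different types.

Build a label from a shortest cycle by repeatedly attaching a shortest ear, that is, a path which meets the subgraph already built in just its two distinct ends. Suppose that subgraph is induced. The ends of the ear have different types, so its length is odd and at least 3. By minimality the new subgraph is again induced. Each step destroys at most two vertices of degree 2 and creates at least two. So the label is good.

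\emph{Step 2: there are only necklace vertices.} We induct on the size of a largest label $\beta$. It is not a bead, so its edge joins the two orbits of vertices. Thus $\beta$ carries two necklaces $\sigma,\sigma'$, whose 2-connected beads are paired. If $\sigma=\sigma'$, such a bead would lie in all labels along an infinite path. Hence $\beta$ is a cycle, and is good.

Otherwise we may assume that a bead $N$ of $\sigma$ lies in no bead of $\sigma'$. Write $\beta=NP$ and apply (N2) to $\sigma'$. In the crossed case, contracting the edge $\beta$ gives a double theta with $D$ empty, and Step 1 applies.

In the remaining case $P$ lies in a bead $N'$ of $\sigma'$. Write $\beta=N'P'$, so that $N=WP'$ and $N'=WP$ with $W$ nonempty. Replace the two vertices by the necklace vertices that (N1) gives for $WP'$ and $WP$, and replace the edge $\beta$ by edges labelled with the blocks of $W$. This is a smaller system, so all beads of $\sigma$ and $\sigma'$ are good. Every other bead lies properly in $N$ or $N'$, so $N$ is paired with $N'$. If $P$ were a path of length at most 2, then $N$ would contain all vertices of $\beta$ of one type, and by counting so would $N'$. These vertices would lie in all labels along an infinite path, contrary to (c). So $\beta$ is good.

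\emph{Step 3: there is one orbit of each kind.} The necklace $\beta$ is larger than its beads, so it is paired with a theta label, say $\beta=AB$. As $|AC|+|BC|>|\beta|$, the labels $AC$ and $BC$ are not both paired with beads, so they are paired with each other. Thus $|A|=|B|$, and the 2-connected beads are paired among themselves. Their number is even, and none has more than $|\beta|/2$ edges.

By (N2), either we are in the crossed case, or $A$ and $B$ are unions of beads. In the first case, contracting the edge $\beta$ gives a double theta with $D=C$. In the second, replace the two vertices by the necklace vertices of $AC$ and $BC$, joined by edges labelled with the blocks of $C$. By Steps 1 and 2 the remaining labels are good, and then so is $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:int}(ii)]
If $L=\gp u$, all degrees in the $X_e$ are at least 3, by Lemma \ref{lem:short}. An end block of a nonempty $X_e$ then has at most one vertex of degree 2. This contradicts Lemmas \ref{lem:system} and \ref{lem:good}.
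\end{proof}

\subsection{Solutions that share a subgroup}

Let $\Phi$ be a nonempty set of monomorphisms $E\to F$. A rank 2 subgroup $D\le E$ is \emph{$\Phi$-stable} if $\phi(D)$ is the same for all $\phi\in\Phi$. Let $\sqrt D$ be generated by all roots in $E$ of elements of $D$. It has rank 2 by Lemma \ref{lem:sing}.

\begin{lem}\label{lem:div}
If $D\ne E$ is a maximal $\Phi$-stable subgroup, with image $B$, then one of the following holds.
\begin{itemize}
\item[(R)] There are a basis $p,q$ of $B$, integers $m>n\ge1$, and a partition of $\Phi$ into nonempty sets $\Phi_1,\Phi_2$ which send $\sqrt D$ onto $\gp{p^{1/m},q^{1/n}}$ and $\gp{p^{1/n},q^{1/m}}$ respectively.
\item[(H)] $D=\gp{p_0,t_0p_0t_0\mo}$ with $p_0$ primitive in $E$. There are $a,t\in F$ and $m\ge2$, with $a$ not a proper power, such that each $\phi(\gp{p_0,t_0})$ has the form $\gp{a^m,ta^k}$, and $\phi(p_0)$ is conjugate in it to $a^{\pm m}$.
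\end{itemize}
In case (R), $\phi(E)$ takes at most two values.
\end{lem}

\begin{proof}
Let $D'$ be a minimal rank 2 subgroup properly containing $D$. Two of its images differ, and by (F3) and minimality they meet in $B$. By Theorem \ref{thm:int}(i), $D$ is not malnormal in $E$. Apply Lemma \ref{lem:sing} to $D\le E$ and to $B\le F$.

If $\sqrt D\ne D$, it is obtained by extracting roots of orders $m\ge n$ from a basis of $D$. So it has at most the two images listed in (R). It is not stable, so both occur and $m\ne n$.

If $\sqrt D=D$, then $D=\gp{p_0,t_0p_0t_0\mo}$. For one $\phi$ write $\phi(p_0)=a^m$ and $\phi(t_0)=t$. Every element of $\Phi$ sends the two singular classes of $D$ to those of $B$, so it sends $t_0$ into $B(ta^k)^{\pm1}B$ for some $k$. As $\gp{p_0,t_0}$ is not stable, $m\ge2$. Then $a^m$ is singular for $\phi(E)$, so $p_0$ is primitive. This is (H).

Assume (R). Write $p=a^l$ and $q=b^l$, where $l=\mathrm{lcm}(m,n)$. Let $D_1\ge\sqrt D$ be maximal $\Phi_1$-stable. For $\phi\in\Phi_1$, the element $b^{l/n}$ is a proper power in $F$ but not in $\phi(E)$. It is singular for $\phi(D_1)$, so $D_1$ cannot satisfy (R) for $\Phi_1$: in (R), each singular element has a proper root in some $\phi(E)$.

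Suppose $D_1$ satisfies (H). Any embedded copy of $D_1$ coming from $\Phi$ then lies in the normal closure, in $F$, of any of its singular elements. So $a^{l/m}$ lies in the normal closure of $b^{l/n}$. Using $\Phi_2$, we find that $b^{l/m}$ lies in that of $a^{l/n}$. A prime $\pi$ dividing $l/n$ does not divide $l/m$. Hence the normal closure of $\{a,b\}$ is a nontrivial free group with trivial first homology mod $\pi$, which is absurd. So $D_1=E$. The same holds for $\Phi_2$.
\end{proof}

\begin{prop}\label{prop:share}
If $\Phi$ is a set of solutions and some $\Phi$-stable subgroup contains $w$, then $\Phi$ meets at most two families.
\end{prop}

\begin{proof}
Take a maximal stable $D\ni w$. By Lemma \ref{lem:div} we may assume (H). Adjoin an $m$-th root $a_0$ of $p_0$ to obtain a free group $\hat E$ of rank 2. Each $\phi$ extends to a monomorphism $\hat\phi:\hat E\to F$, and all of these send $\gp{a_0,t_0}$ onto $\gp{a,t}$.

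A maximal stable subgroup containing $\gp{a_0,t_0}$ cannot satisfy (H). Indeed, a primitive element of $\hat E$ lying in a subgroup as in (H) is conjugate to its first generator or the inverse, and so is sent to a proper power. But $\hat\phi(a_0)$ is conjugate to $a^{\pm1}$. Thus $\hat\phi(\hat E)$ takes at most two values.

Suppose $\hat\phi(\hat E)=\hat\psi(\hat E)$. By (F4) we can write $\phi(E)=\gp{a^m,d}$ and $\psi(E)=\gp{a^m,a^ida^j}$. Their intersection has rank 2. The fibre product of their Stallings graphs over $\gp{a,d}$ has a single $d$-edge, so $m$ divides $i$ or $j$. Inverting $d$ if necessary, we may take $i=0$. Either the images are equal, or their intersection is $\gp{a^m,da^md\mo}$. In the latter case this subgroup contains $u$, so $\psi(E)$ is the image of a fractional Dehn twist of $\phi$.
\end{proof}

\subsection{Words that are not exceptional}

\begin{defn}
A \emph{seed} is a pair $(N,\PP)$, where $N$ has a basis $p,q$, the element $u$ is primitive in $N$ with exponent sums $(\alpha,\beta)$, and either
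\[\PP=\{p\},\ \ \beta\ne0,\ \ \alpha\not\equiv\pm1\ (\mathrm{mod}\ \beta);\qquad\text{or}\qquad\PP=\{p,q\},\ \ |\alpha|,|\beta|\ge2.\]
\end{defn}

In a seed, $\iota(u,\cdot)$ is at least 2 on $\PP$, and at least 3 on some element of $\PP$. Suppose $M=\gp{c,d}$ is critical and not short, and $u$ is primitive in an elementary subgroup $L$. Then $L$ is a seed, with $\PP=\{c^n\}$ or $\{c,dcd\mo\}$. Otherwise $u$ would be conjugate to $c^{\pm n}(dc^{nk})^\beta$ or to $c^\alpha dc^\beta d\mo$.

\begin{lem}\label{lem:seed}
Let $M$ be critical and not short, and let $L\ni u$ be elementary in $M$. Let $(N,\PP)$ be a seed such that $N\le M$ and $\PP$ consists of powers of primitive elements of $M$. Then $N\le L$.
\end{lem}

\begin{proof}
Let $M=\gp{c,d}$ act on the tree that has an edge $g$ from $g\gp c$ to $gd\gp c$ for each $g\in M$. Call a turn \emph{legal} if its two edges lie in the same coset $gL$. This is an $M$-invariant equivalence relation on the edges at a vertex. The edges of the axis of $u$ lie in $L$. So it suffices to show that all turns in the minimal subtree of $N$ are legal.

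The turn from $g$ to $gdc^k$ has \emph{exponent} $k$. For root type it is legal exactly when $n\mid k$, and for HNN type it is never legal. By (F4), the axis of a hyperbolic $p\in\PP$ is a directed line, and its exponents differ by at most 1. This has two consequences. First, $p$ crosses no separating edge of the quotient graph of groups $\Gamma_N$. Second,
\begin{itemize}
\item[$(*)$] the loop $u$, cut at one vertex, is not a subpath of the axis of $p$.
\end{itemize}
Otherwise all the other turns of $u$ would have the same exponent $k$. Then $u^{\pm1}$ would be conjugate to $(dc^k)^ic^j$, which our hypotheses exclude.

\emph{$\Gamma_N$ has two nontrivial vertex groups $\gp s,\gp{s'}$.} Then it is a segment, so the elements of $\PP$ are conjugates of $s^{\pm1}$ or $s'^{\pm1}$. Both exponent sums of $u$ in $s,s'$ have absolute value at least 2. By (F4) the exponents of $s$ in $u$ generate $\Z$, as do those of $s'$. So all turns are legal.

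\emph{$\Gamma_N$ has one nontrivial vertex group $\gp s$.} Then it is a loop $t$, possibly at the end of a stem, and $u^{\pm1}$ is conjugate to $ts^{j_1}\cdots ts^{j_r}$. If $r\ge2$, two consecutive values of the $j_i$ occur, and all turns are legal. If $r=1$, then $\iota(u,s)=1$, so all elements of $\PP$ are hyperbolic. Without a stem this contradicts $(*)$. With a stem they are conjugate to $t^{\pm1}$, and $u=ts^{j_1}$ contradicts the definition of a seed.

\emph{$N$ acts freely.} Then $\Gamma_N$ is a barbell, a rose or a theta graph. By (F4), the turns of $u$ connect all directions at every vertex, unless $u$ is an embedded circle or crosses each petal of a rose once. We exclude these cases using $p\in\PP$ with $\iota(u,p)\ge3$. In a barbell, $p$ would cross the separating edge. If $u$ is a petal, $(*)$ fails.

Otherwise $u=e_2\bar e_3$ in a theta graph with edges $e_1,e_2,e_3$, where $e_1$ is collapsed in the case of the rose. The loop $p$ crosses $e_1$ at least three times, and by $(*)$ it never turns directly between $e_2$ and $e_3$. So $p^{\pm1}$ is a positive word of length at least 3 in the letters $e_1\bar e_2$ and $e_1\bar e_3$, and some letter is followed by both. These two turns leave the same edge in different directions, so their exponents differ by exactly 1. But the turn between those two directions is taken by $u$, and so is legal. This is impossible for root type. For HNN type, the legal directed paths $e_2,e_3$ are single edges, so $M$ is short.
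\end{proof}

\begin{prop}\label{prop:bottom}
If $w$ is not exceptional, then some rank 2 subgroup $B_0\ni w$ has the same image under all solutions. If $w$ is rigid, we may take $B_0=E$.
\end{prop}

\begin{proof}
Let $E_0$ be minimal among the critical subgroups over which $E$ is a tower. It is not short. Every elementary subgroup of $E_0$ containing $w$ is a seed, so by Lemma \ref{lem:seed} there is at most one. Let $B_0$ be this subgroup if it exists, and $E_0$ otherwise.

Let $\phi,\psi$ be solutions. Put $A=\phi(E_0)$, $A'=\psi(E_0)$, $L=\phi(B_0)$ and $L'=\psi(B_0)$. By Lemma \ref{lem:short}, Theorem \ref{thm:int}(ii) and Corollary \ref{cor:nest}, the closures $\ol A$ and $\ol{A'}$ are nested, say $A'\le\ol A$. Take a tower $A=M_0<\dots<M_k=\ol A$. None of its terms is short. If $A'\le A$, then $A'=A$, because the two contain the same finite number of critical subgroups. In that case $L'=L$.

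Otherwise $A'\le M_{i+1}$ and $A'\not\le M_i$ for some $i$. By Lemma \ref{lem:ind}, $A'\cap M_i$ is a proper subgroup $\gp{a^m,b^n}$ or $\gp{a^m,ba^nb\mo}$ of $A'$. So $B_0\ne E_0$. In the first case the uniqueness of $L'$ forces $m=1$ or $n=1$. In the second, $L'=\gp{a,bab\mo}$ is a seed, and (F4) forces $m=n=1$. Thus $A'\cap M_i=L'$. By Lemma \ref{lem:ind}, the set $\PP$ of this seed consists of powers of primitive elements of $M_{i+1}$. Descending the tower with (F2) and Lemma \ref{lem:seed} gives $L'\le L$.

It remains to prove equality. Let $p\in\PP$. By (F2), $p=p_0^e$ with $e\ge1$, for a basis $p_0,z$ of $L$. In the tree associated to this basis as in Lemma \ref{lem:seed}, the axis of $u$ is directed, and it covers $\Gamma_{L'}$. So $\Gamma_{L'}$ is a loop of some length $l$, with vertex group $\gp p$. The element $u$ goes round it $\iota=\iota_{L'}(u,p)\ge2$ times, and at the base vertex it has two exponents that differ by $e$. Hence $e=1$. We must show $l=1$.

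For HNN type, both elements of $\PP$ are therefore primitive in $L=\gp{c,dcd\mo}$. They are powers of primitive elements of $A$, so up to inversion each is conjugate in $L$ to $c$ or $dcd\mo$. Hence $l=\iota_L(p,q)\le1$.

For root type, (F4) says that the $i$-th exponent of $u$ is determined by which of two complementary arcs of $\Z/\iota l$ contains $iR$, where $R$ is prime to $\iota l$. The visits to one vertex of the loop correspond to a coset of $l\Z/\iota l\Z$. If $l\ge2$, the exponent is constant at a vertex other than the base. Then one arc misses a coset, so it meets each coset at most once. But by the definition of a seed, both exponents occur at least twice at the base vertex. So $l=1$.
\end{proof}

\subsection{The commutator}

\begin{prop}\label{prop:comm}
The solutions of $[x,y]=u$ form at most two families.
\end{prop}

\begin{proof}
Call the image of a solution a \emph{torus}. We first show that \emph{if $K$ has rank 2 and $u\in[K,K]$, then every torus $H\le\ol K$ can be twisted into $K$.} By induction along the tower, we may assume that $H\le M$ and that $K$ is elementary in $M=\gp{c,d}$. If $H\not\le K$, Lemma \ref{lem:ind} and (F4) give $H=\gp{a,b}$ and $H\cap K=\gp{a,bab\mo}$. Each of these two generators is conjugate in $K$ to a power of $c$ or, for HNN type, of $dcd\mo$. They are homologous in $K$, since $u\in[K,K]$, and so they are conjugate in $K$. Thus $bz\in K$ for some $z$ commuting with $a$, as required.

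A torus contained in a torus equals it, by counting critical subgroups. So, by Corollary \ref{cor:nest}, tori $H,K$ in different families satisfy $\ol H\cap\ol K=\gp u$.

Suppose $H_1,H_2,H_3$ lie in different families. A non-abelian free quotient of the closed orientable surface group of genus 2 has rank 2, and is induced by a handlebody bounded by the surface; see \cite{LR}. So the groups $\gp{H_i,H_j}$ have rank 2, and their malnormal closures are nested. After renumbering and twisting, $H_3\le J=\gp{H_1,H_2}$. Here $J=\pi_1V$ for a handlebody $V$, and $u$ is a curve dividing $\partial V$ into punctured tori with groups $H_1$ and $H_2$.

Cut $V$ into a ball along two discs, chosen to meet the curve as few times as possible. No lift of the curve meets a lifted disc twice, since an isotopy or a disc surgery would otherwise reduce this number. So in the dual tree the lifts run along the axes of the conjugates of $u$. The lifts correspond to the cosets $g\gp u$. Those meeting a given lifted disc are cyclically ordered, and two consecutive ones lie in a common coset of $H_1$ or $H_2$.

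The graph $H_3\backslash T_{H_3}$ is a spine of a punctured torus with boundary $u$. So the cosets of $H_3$ match the lifts meeting each disc in pairs, and we draw each pair as a chord of the disc. On the boundary sphere of a lifted ball, the arcs and chords belonging to one coset form a circle. Two circles on a sphere cross an even number of times. Hence, if the chords of $gH_3$ and $g'H_3$ cross in one disc of a ball, they cross in another. Then $gT_{H_3}\cap g'T_{H_3}$ is infinite, and $g\mo g'\in\ol{H_3}$.

In any disc, take a chord that cuts off the fewest endpoints. One of its ends and the next endpoint on the short side lie on that chord or on crossing chords. So two consecutive lifts lie in one coset of $\ol{H_3}$. This contradicts $\ol{H_3}\cap H_i=\gp u$ for $i=1,2$.
\end{proof}

\subsection{Exceptional words}

\begin{lem}\label{lem:stab}
Let $v=PQ$, where either $(P,Q)=(x^i,y^j)$ with $i,j\ge2$ and $(i,j)\ne(2,2)$, or $(P,Q)=(x^i,yx^jy\mo)$ with $ij\ne0,-1$. Then the $\stab(v)$-orbit of $(P,Q)$ is finite modulo conjugation by $\gp v$. In the first case $v$ lies in no elementary subgroup of HNN type.
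\end{lem}

\begin{proof}
With respect to the epimorphism $E\to\Z$ that kills it, $x^iy^j$ has an Alexander polynomial of degree $(ij-i-j)/\gcd(i,j)+1\ge2$. For a homologically nontrivial word in $c$ and $dcd\mo$, the degree is at most 1. This proves the last claim.

The image of $\stab(v)$ in $Out(E)=GL_2(\Z)$ preserves a line. This is the line of $v$ if $v\notin[E,E]$. Otherwise it is the line of $x$, because the class of $v$ in $E'/E''\cong\Z[X^{\pm1},Y^{\pm1}]$ is $1+X+\dots+X^{|i|-1}$ up to a unit. So a subgroup of finite index in the image consists of powers of $d\mapsto dc$, where $c$ spans the line. In the second case this is $y\mapsto yx$, which fixes $P$ and $Q$. In the first case the cyclic word $v^{\pm1}$ has a subword $dc^kd$, which grows under iteration, so the image is finite. The kernel consists of the conjugations by $\gp v$.
\end{proof}

\begin{defn}
A \emph{special pair} for $u$ is a non-commuting pair $(P,Q)=(\xi^i,\eta^j)$ with $u=PQ$, where $i,j\ge1$ and $\xi,\eta$ are not proper powers, such that
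\begin{itemize}
\item[(1)] $i,j\ge2$ and $(i,j)\ne(2,2)$; or
\item[(2)] $\eta$ is conjugate to $\xi$, or $\eta$ is conjugate to $\xi\mo$ and $i+j\ge3$.
\end{itemize}
\end{defn}

Below, ``bounded'' means bounded by an absolute constant.

\begin{lem}\label{lem:param}
Let $a\in F$ not be a proper power. Let $W(\delta)=\prod_{r=1}^kh_ra^{n_r(\delta)}$, where $1\le k\le3$, $h_r\notin\gp a$, and the $n_r:\Z\to\Z$ are non-constant affine functions. Then $W(\delta)$ is a power of exponent at least $100$ for boundedly many $\delta$.
\end{lem}

\begin{proof}
We may assume that $a$ is cyclically reduced and that $h_r$ is shortest in $\gp ah_r\gp a$. By (F5), at most $3|a|$ letters cancel on each side of $h_r$. Discard the boundedly many $\delta$ with some $|n_r(\delta)|<10$, and fix the signs of the $n_r$.

List in order the lengths of those overlaps of the axis of $W(\delta)$ with translates of the axis of $a$ that are at least $3|a|$ long. The number $n$ of terms in one period of $W(\delta)$ does not depend on $\delta$, and changing $\delta$ changes exactly $k$ of them. A power of exponent at least 100 gives a sequence with a period at most $n/100$. Two such sequences would agree in at least $n/3-1\ge n/50$ consecutive places, and so be equal by the Fine--Wilf theorem. Hence each choice of signs allows at most one $\delta$.
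\end{proof}

\begin{prop}\label{prop:special}
Up to conjugation by $\gp u$, there are boundedly many special pairs for $u$.
\end{prop}

\begin{proof}
Passing to $(PQP\mo,P)$ if necessary, assume $i\ge j$.

\emph{Small exponents.} Embed $F$ in a fixed free group of rank 2. For each word $v$ of Lemma \ref{lem:stab}, the pairs that come from solutions of $v=u$ form a uniformly definable set. By (F1) and that lemma, this set is finite modulo the centralizer of $u$. So Theorem \ref{thm:Sk} bounds the number of special pairs with $i<100$. From now on $i\ge100$.

\emph{Each of $\gp\xi$ and $\gp\eta$ determines the pair up to two choices.} Given $\gp\xi$, the elements $Q=P\mo u$ are singular for $\gp{u,\xi}$ and lie in distinct classes, so Lemma \ref{lem:sing} applies. Given $\gp\eta$, argue in the same way with $P=uQ\mo$.

\emph{Close elements.} Let $\ell$ be the axis of $u$ and $\lambda=|u|$. Call $g$ \emph{close} if it maps a segment of $\ell$ of length $\lambda/1000$ onto a segment of $\ell$ at distance at most $\lambda$. Cut $\ell$ into segments of length $\lambda/3000$. After conjugation by $\gp u$, a close $g$ maps one of boundedly many such segments $\tau$ into $\ell$. Record $\tau$, the direction of $g\tau$, and its position to within $|\tau|/10$. There are boundedly many records.

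If $g,g'$ have the same record, then $g\mo g'$ is trivial or translates by at most $|\tau|/10$ along an axis containing $\tau$. By (F5), all such elements commute. So, up to conjugation by $\gp u$, the close elements lie in boundedly many cosets $g_0\gp a$, with $a$ not a proper power.

If $g_0\notin\gp a$, such a coset contains at most two proper powers, by Lemma \ref{lem:sing} for $\gp{g_0,a}$. If $g_0\in\gp a$, all its elements are powers of $a$. So there are boundedly many pairs for which $\xi^2$, $\eta^2$ or $P$ is close. There are also boundedly many for which $j\in\{2,3\}$ and $\eta$ is close: either $\gp\eta=\gp a$, or Lemma \ref{lem:param} applies to a conjugate of $P=u(g_0a^\delta)^{-j}$. We now reduce all pairs to these.

Let $D$ be the distance between the axes of $P$ and $Q$. Let $\kappa$ be the length of their overlap if they run in opposite directions along it, and $0$ otherwise. Then $\kappa<|\xi|+|\eta|$ and $\lambda\le|P|+|Q|+2D$. If $0<\kappa<\min(|P|,|Q|)$, the cyclic word $u$ is obtained by cancelling $\kappa$ letters from each of $P$ and $Q$. If $\kappa\ge\min(|P|,|Q|)$, the shorter word cancels completely, and what remains of the longer is $hu'h\mo$, with $u'$ the cyclic word of $u$. We use the fact that a word of length $|\xi|$ and its inverse cannot both occur in a power of the cyclic word $\xi$.

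\emph{Suppose $\kappa\le0.6|P|$.} This always holds in case (2). Then $\ell$ follows the axis of $\xi$ for at least $|P|-\kappa-2|\xi|\ge0.38|P|$. If $|P|\ge\lambda/100$, then $\xi^2$ is close. If $D\ge\lambda/10$, then $P$ is close, as it maps the bridge between the axes into $\ell$. Otherwise $|Q|\ge0.79\lambda>|P|$, so we are in case (1), and $\ell$ follows the axis of $\eta$ for at least $|Q|-\lambda/100$. Then $\eta$ is close, and so is $\eta^2$ if $j\ge3$.

\emph{Suppose $\kappa>0.6|P|$.} Then $|\eta|>0.59|P|\ge59|\xi|$ and $\lambda\le|Q|$. At most $|\eta|+3|\xi|$ letters of $Q$ are lost. This is clear if $\kappa<|P|$. Otherwise the loss is $|P|+2|h|$. If $|P|\le|\eta|$, write $\eta=P\mo\eta'$; the remainder begins and ends with $\eta'$, so $2|h|$ is less than the length of $\eta'$. If $|\eta|<|P|<|\eta|+|\xi|$, both ends of the remainder follow a power of $\xi\mo$, so $|h|<|\xi|$. Thus $\ell$ follows the axis of $\eta$ for at least $(j-1.1)|\eta|$. So $\eta$ is close if $j=3$, and $\eta^2$ is close if $j\ge4$.

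There remain the pairs with $j=2$ and $\kappa>0.6|P|$. Put $\eta_1=P\eta$, so that $|\eta_1|<|\eta|$. Then $(\eta_1P\mo\eta_1\mo,\eta_1^2)$ is a special pair for $u$, and it determines $(P,Q)$. It is not among the remaining pairs, because applying the operation twice returns a conjugate of $\eta$. So the remaining pairs inject into those already counted.
\end{proof}

\subsection{The description of $V(\{w(x,y)u\mo\})$}

As in \cite{To}, write $V(S)=V(S_1)\cup V'$. Here $V(S_1)$ consists of the commuting pairs, which are given by one linear equation, and $V'$ is the set of rank 2 solutions.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $F$ be a free group of finite rank, let $u\in F$, and let $w(x,y)\ne1$ be neither primitive nor a proper power. Then $V'$ is a union of at most $C$ families. Moreover:
\begin{enumerate}
\item If $w$ is rigid, then $V'$ is empty or a single $\stab(w)$-orbit.
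\item If $w$ is not exceptional, then $V'$ is a union of at most two families.
\item If $w=[x,y]$, then $V'$ is a union of at most two families.
\end{enumerate}
\end{thm}

\begin{proof}
The three items follow from Propositions \ref{prop:share}, \ref{prop:bottom} and \ref{prop:comm}. Let $E$ be a tower over a short subgroup $E_0$, and let $C_0$ be the bound in Proposition \ref{prop:special}.

Suppose $w$ has a special pair $(P,Q)$ in $E$. Solutions send it to special pairs for $u$, so $\gp{P,Q}$ has at most $C_0$ images. By Proposition \ref{prop:share} there are at most $2C_0$ families. Since $abab\mo=(ab)^2b^{-2}$, this covers all cases but one: $w$ is the commutator of a basis of $E_0$, and $E_0$ is closed under roots in $E$.

In that case, if $E_0=E$ we use item 3. Otherwise $E_0$ has two singular classes $p_1,p_2$ in $E$. After conjugating them, $w=p_k\cdot t_kp_k\mo t_k\mo$ for $k=1,2$. If $\phi(p_k)$ is a proper power, then $\phi$ sends this factorization to a special pair. Such solutions meet at most $4C_0$ families. For the others, $\phi(E_0)$ is closed under roots in $F$ by Lemma \ref{lem:sing}, so twisting does not change it. By Proposition \ref{prop:comm} it takes at most two values, and these solutions meet at most four families. Take $C=4C_0+4$.
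\end{proof}

In the first case of the main theorem of \cite{To} there are no twists, and the group $\Delta$ of canonical automorphisms is generated by conjugation by $w$. Then $\stab(w)/\Delta$ is a finite subgroup of $GL_2(\Z)$, so it has order at most 12. Hence $12C$ minimal solutions suffice there, and 24 suffice if $w$ is not exceptional.

\section{Two examples}

Item 3 of Theorem \ref{thm:main} is sharp by \cite{LyW}; see also \cite{BF}. So is item 2.

\begin{prop}
There are a non-exceptional word $w$ and an element $u$ such that $w(x,y)=u$ has two families of solutions.
\end{prop}

\begin{proof}
Identify $E'/E''$ with $\Z[X^{\pm1},Y^{\pm1}]$. An element of $E'\cap\gp{c^n,d}$ has class divisible by $1+c+\dots+c^{n-1}$. An element of $E'\cap\gp{c,dcd\mo}$ has class supported on a line. So a word $w_0\in E'$ with class $1+X+Y$ is rigid.

Put $w=w_0(x,y^2xy^{-2})$. If $E$ is a tower over a subgroup containing $w$, then by Lemma \ref{lem:ind} that subgroup contains $\gp{x,y^2xy^{-2}}$. So $w$ is not exceptional, by Lemma \ref{lem:short}. Up to a unit its class is $(1+2X)(X-1)(1+Y)$. Hence it is not a proper power and admits no fractional Dehn twists.

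In $F(a,b)$, the pairs $(a^{-2}b^2,a)$ and $(a^{-2}b^2,b)$ both give $u=w_0(a^{-2}b^2,b^2a^{-2})$. They generate the distinct subgroups $\gp{a,b^2}$ and $\gp{a^2,b}$.
\end{proof}

One might expect the bound 2 to hold for every word. It does not.

\begin{thm}\label{thm:five}
In $F(a,b)$, the equation
\[x^2y^3=a^6b^{-6}a^6b^6a^{-6}b^6\]
has at least five families of solutions. In particular $C\ge5$.
\end{thm}

\begin{proof}
Put $g=a^6b^{-6}$ and $h=b^{-6}a^6$. The right-hand side equals
\[(ga^6g\mo)\,b^6=a^6\,(hb^6h\mo)=g^3(g^{-2}a^6)^2.\]
Since $r^3s^2=(r^3sr^{-3})^2r^3$, each of the following is the image of a solution:
\[\gp{ga^3g\mo,b^2},\ \ \gp{a^3,hb^2h\mo},\ \ \gp{ga^2g\mo,b^3},\ \ \gp{a^2,hb^3h\mo},\ \ \gp{a^6,b^6}.\]
Their images in $\Z^2$ distinguish the first two, the next two, and the last. Within each of the two pairs, the Stallings graphs show that only the second subgroup meets $\gp a$ nontrivially. So the five images are distinct. By Lemma \ref{lem:stab}, $x^2y^3$ admits no fractional Dehn twists, so the five solutions lie in different families.
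\end{proof}

\end{document}
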